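# A direct proof that the pure paraunitary group is a lattice-ordered structure group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietzel proved that the pure paraunitary group of an anisotropic form carries a right-invariant lattice order and is the structure group of the orthomodular lattice of subspaces. We give a short proof from the definitions. It uses one divisibility test and induction on the degree of a polynomial. It needs neither Rump's characterization of structure groups nor a model of the group by submodules, and it works for every Rickart $*$-ring.

## 1. The theorem and earlier work

Let $V$ be a finite-dimensional vector space over a field $k$, with an anisotropic symmetric or hermitian form $b$. Every subspace $U$ satisfies $V=U\oplus U^\perp$, so it has an orthogonal projection $\pi_U$. The subspaces form an orthomodular lattice $X$. Its *structure monoid* $S(X)$ and *structure group* $G(X)$ are the monoid and the group with generators $\langle U\rangle$, for $U\in X$, and relations

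$$\langle V\rangle=1,\qquad \langle U\rangle\langle W\rangle=\langle U\cap W\rangle\quad\text{whenever }U^\perp\subseteq W. \tag{1}$$

(The first relation is redundant in the group.)

Write $a^*$ for the adjoint of $a\in\operatorname{End}V$, and extend $*$ to $(\operatorname{End}V)[t,t^{-1}]$ by $t^*=t^{-1}$. Then $g^*$ is the adjoint of $g$ for the form $\tilde b(t^iv,t^jw)=t^{j-i}b(v,w)$ on $V[t,t^{-1}]$. The *pure paraunitary group* is

$$\mathrm{PPU}(b)=\{g:\ gg^*=g^*g=1,\ g(1)=1\}.$$

Let $\mathrm{PPU}(b)^-$ be the submonoid of elements that are polynomials in $t^{-1}$. Define

$$g\le h\iff gh^{-1}\in\mathrm{PPU}(b)^-,\qquad\qquad p_U=\pi_U+t^{-1}\pi_{U^\perp}.$$

**Theorem A** (Dietzel [1]).

* **(a)** The relation $\le$ is a right-invariant lattice order on $\mathrm{PPU}(b)$.
* **(b)** The map $\langle U\rangle\mapsto p_U$ induces isomorphisms $S(X)\cong\mathrm{PPU}(b)^-$ and $G(X)\cong\mathrm{PPU}(b)$.
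* **(c)** The map $U\mapsto p_U$ is an order isomorphism from $X$ onto the interval $[t^{-1},1]$, and $p_{U^\perp}=t^{-1}p_U^{-1}$.

### Earlier proofs

The proof in [1] has two stages. First it identifies the group with a lattice of $k[t^{-1}]$-submodules of $V[t,t^{-1}]$, using an induction on dimension and an auxiliary bilinear form. Then it shows that $t^{-1}$ is a "singular strong order unit" and invokes a theorem of Rump [4, Theorem 4.10]: a right lattice-ordered group with such a unit is the structure group of the corresponding interval. Rump's theorem comes from his theory of $L$-algebras. It supplies the main point of (b), that the relations (1) are sufficient.

Dietzel [2] extended the theorem to von Neumann algebras. That proof streamlines some arguments but keeps both stages, with closed subspaces of a Hilbert space in place of submodules. The result for von Neumann algebras also appears in Dietzel and Rump [3]. I did not have access to the text of [3], so my comparison of proofs is with [1] and [2].

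### What is new

The proof below removes both stages.

1. The lattice property follows from an explicit formula for the meet with a generator, together with the substitution $t\mapsto t^{-1}$ (§3.2).
2. The sufficiency of the relations follows from one induction in the style of Euclid's algorithm (§3.3). This argument does not use the lattice property.
3. Neither dimension nor analysis enters. So one proof covers anisotropic forms, von Neumann algebras and all other Rickart $*$-rings (Theorem B). I have not seen the theorem stated in this generality.

No result from the references is used in the proofs, but several ideas are borrowed. The degree reduction in §3.1 is classical for complex matrices; see [5, Chapter 14] and [6, §3]. Our choice of factor is the "Uhlenbeck step" of [7, §2.2]. Greedy normal forms, building common multiples one generator at a time, and inverting a central element are standard devices of Garside theory [8]. For two generators, the meet formula in §3.2 reduces to the Sasaki projection of orthomodular lattice theory.

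## 2. The general statement

Let $A$ be a unital ring with an involution $*$. A *projection* is an element $e=e^*=e^2$. For projections, $f\le e$ means $ef=f$. We assume that $A$ is a *Rickart $*$-ring*: for every $a\in A$ there is a projection $n(a)$ such that

$$ax=0\iff n(a)x=x\qquad\text{for all }x\in A. \tag{R}$$

In particular $a\,n(a)=0$. In $\operatorname{End}V$, and in any von Neumann algebra, $n(a)$ is the orthogonal projection onto $\ker a$.

Let $z$ be a central variable, which plays the role of $t^{-1}$. For $g=\sum g_iz^i\in A[z,z^{-1}]$ put $g^*=\sum g_i^*z^{-i}$. Define

$$G=\{g:\ gg^*=g^*g=1,\ g(1)=1\},\qquad M=G\cap A[z],\qquad g\le h\iff g\in Mh.$$

Then $G$ is a group, $M$ is a submonoid, and $M^{-1}=M^*=G\cap A[z^{-1}]$. The only constant in $G$ is $1$, so $M\cap M^{-1}=\{1\}$. Hence $\le$ is a right-invariant partial order. The element $z\in M$ is central, and for each $g\in G$ we have $gz^m\in M$ for all large $m$.

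For a projection $e$ put

$$q_e=1-e+ze=1+(z-1)e.$$

Its inverse is $q_e^*=1-e+z^{-1}e$, so $q_e\in M$. If projections $e,f$ satisfy $ef=0$, then $fe=(ef)^*=0$, the sum $e+f$ is a projection, and $q_eq_f=q_{e+f}$. Also $q_0=1$ and $q_1=z$.

Let $S$ and $\Gamma$ be the monoid and the group with a generator $[e]$ for each projection $e$, and relations

$$[0]=1,\qquad [e][f]=[e+f]\quad\text{whenever }ef=0. \tag{2}$$

Since $e+f$ is the join of the orthogonal projections $e$ and $f$, these are the structure monoid and structure group of the projection lattice, with the generators indexed by complements.

**Theorem B.** For every Rickart $*$-ring $A$:

* **(a)** $(G,\le)$ is a lattice.
* **(b)** The map $[e]\mapsto q_e$ induces isomorphisms $S\cong M$ and $\Gamma\cong G$.
* **(c)** The map $e\mapsto q_e$ is an order anti-isomorphism from the projections onto the interval $[z,1]$, and $q_{1-e}=zq_e^{-1}$.

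**Theorem B implies Theorem A.** Take $A=\operatorname{End}V$ and $z=t^{-1}$, so that $G=\mathrm{PPU}(b)$ and $M=\mathrm{PPU}(b)^-$. The map $U\mapsto e_U:=\pi_{U^\perp}$ is an order anti-isomorphism from $X$ onto the projections of $A$. It satisfies $p_U=q_{e_U}$, $e_V=0$ and $e_{U^\perp}=1-e_U$. Moreover $e_Ue_W=0$ if and only if $U^\perp\subseteq W$, and in that case

$$e_U+e_W=\pi_{U^\perp+W^\perp}=e_{U\cap W}.$$

So (1) and (2) are the same presentation, and each part of Theorem B becomes the corresponding part of Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. Division

Let $g\in M$ and let $e$ be a projection. The only possible term of negative degree in $gq_e^{-1}=g(1-e)+z^{-1}ge$ is $z^{-1}g_0e$. This gives the divisibility test

$$g\le q_e\iff g_0e=0. \tag{3}$$

In particular, every $g\in M$ factors as

$$g=g'q_c,\qquad\text{where } c=n(g_0)\text{ and } g'\in M. \tag{4}$$

**Lemma.** If $g\ne1$, then $\deg g'<\deg g$.

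*Proof.* We have $d=\deg g\ge1$. The coefficient of $z^{-d}$ in $gg^*=1$ gives $g_0g_d^*=0$. By (R), $cg_d^*=g_d^*$, and taking adjoints gives $g_d(1-c)=0$. Hence both summands of $g'=g(1-c)+z^{-1}gc$ have degree less than $d$. ∎

### 3.2. The lattice property: part (a)

**The meet with a generator.** Let $g\in M$ and let $e$ be a projection. Put $f=1-n\big((g_0e)^*\big)$. (In $\operatorname{End}V$ this is the projection onto the image of $g_0e$.) Taking adjoints in (R) shows that $ag_0e=0\iff af=0$ for all $a\in A$. So for $x\in M$, two applications of (3) give

$$xg\le q_e\iff x_0g_0e=0\iff x_0f=0\iff x\le q_f.$$

The elements below $g$ are exactly the $xg$ with $x\in M$. Therefore

$$g\wedge q_e=q_f\,g. \tag{5}$$

**All meets.** Right multiplication by $z^m$ is an order automorphism, so it suffices to find $g\wedge h$ for $g,h\in M$. We use induction on $\deg h$, for all $g$ at once.

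If $h=1$, the meet is $g$. Otherwise write $h=h'q_c$ as in (4). By (5), $g\wedge q_c$ exists. It lies below $q_c$, so it equals $uq_c$ with $u\in M$. Since $h\le q_c$, the common lower bounds of $g$ and $h$ are those of $uq_c$ and $h'q_c$. By the Lemma and induction, $u\wedge h'$ exists. Hence $g\wedge h=(u\wedge h')q_c$.

**Joins.** The substitution $\tau\colon z\mapsto z^{-1}$ is a ring automorphism of $A[z,z^{-1}]$. It commutes with $*$ and preserves the value at $1$. So it restricts to an involutive automorphism of $G$, and $\tau(M)=M^{-1}$. Thus $g\le h\iff\tau(h)\le\tau(g)$, and $\tau\big(\tau(g)\wedge\tau(h)\big)$ is the join of $g$ and $h$. ∎

### 3.3. The presentation: part (b)

**The monoid.** The $q_e$ satisfy (2), so there is a homomorphism $\theta\colon S\to M$ with $\theta([e])=q_e$. By the Lemma, we may define a map $\sigma\colon M\to S$ recursively by

$$\sigma(1)=1,\qquad \sigma(g)=\sigma(g')\,[n(g_0)]\quad\text{for }g\neq1.$$

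Then $\theta\sigma=\mathrm{id}_M$ by (4). We claim that, for $g,h\in M$ and every projection $e$,

$$g=hq_e\quad\Longrightarrow\quad\sigma(g)=\sigma(h)[e]. \tag{6}$$

We use induction on $\deg g+\deg h$. By (3), $g_0e=0$. If $g=1$, this forces $e=0$ and $h=1$, and (6) holds.

Let $g\neq1$ and $c=n(g_0)$. By (R), $ce=e$, and hence also $ec=e$. So $f=c-e$ is a projection with $fe=0$. Now

$$hq_e=g=g'q_c=g'q_fq_e,\qquad\text{so}\qquad h=g'q_f.$$

Since $\deg h+\deg g'<\deg g+\deg h$, the induction hypothesis applies to the last equation and gives $\sigma(h)=\sigma(g')[f]$. Therefore

$$\sigma(h)[e]=\sigma(g')[f][e]=\sigma(g')[c]=\sigma(g),$$

which proves (6).

Applying (6) repeatedly gives $\sigma(q_{e_1}\cdots q_{e_r})=[e_1]\cdots[e_r]$. So $\sigma\theta=\mathrm{id}_S$, and $\theta$ is an isomorphism.

**The group.** The homomorphism $\Gamma\to G$, $[e]\mapsto q_e$, is onto, because its image contains $M$ and $z^{-1}$.

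Put $\Delta=[1]$. For every $e$ we have $\Delta=[e][1-e]=[1-e][e]$. So $\Delta$ is central in $\Gamma$, and $[e]^{-1}=\Delta^{-1}[1-e]$. Every element of $\Gamma$ therefore has the form $\Delta^{-m}w$, where $m\ge0$ and $w$ is a word in the generators without inverses.

If this element maps to $1$, then $\theta(w)=z^m=\theta(\Delta^m)$. Since $\theta$ is injective, $w=\Delta^m$ holds in $S$, and hence in $\Gamma$. So the kernel is trivial. ∎

### 3.4. The interval: part (c)

For $g\in G$, the condition $z\le g\le1$ says that $g$ and $zg^*$ are polynomials in $z$. Equivalently, $g\in M$ and $\deg g\le1$. Every $q_e$ has this property. Conversely, if $g\ne1$ has it, the Lemma gives $g'=1$, so $g=q_c$. Thus the interval consists exactly of the $q_e$.

By (3),

$$q_e\le q_f\iff(1-e)f=0\iff f\le e.$$

Finally, $q_{1-e}q_e=q_1=z$. This completes the proofs of Theorems B and A. ∎

## 4. Supplement: the submodule model

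On the way to Theorem A, Dietzel [1, §3] also describes the lattice by submodules and deduces that it is modular. We did not need this description, but we prove it so that these results are covered too. Over $\mathbb C$ it is the Grassmannian model of the algebraic loop group [9]. The surjectivity argument below is essentially Dietzel's.

Take $A=\operatorname{End}V$ and $H=V[z]$. Let $\mathcal L$ be the set of finitely generated $k[z]$-submodules of $V[z,z^{-1}]$ that contain $z^mH$ for some $m$. Since $k[z]$ is noetherian, $\mathcal L$ is closed under intersections as well as sums. So it is a modular lattice.

**Proposition.** The map $g\mapsto g^{-1}H$ is an order anti-isomorphism from $\mathrm{PPU}(b)$ onto $\mathcal L$. In particular, $\mathrm{PPU}(b)$ is modular.

*Proof.* An element $g\in G$ lies in $M$ exactly when $gH\subseteq H$. Since $gz^m\in M$ for large $m$, it follows that $g^{-1}H\in\mathcal L$. It also follows that

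$$g\le h\iff gh^{-1}H\subseteq H\iff h^{-1}H\subseteq g^{-1}H.$$

It remains to show that every $L\in\mathcal L$ is in the image. After multiplying by a power of $z$, we may assume $L\supseteq H$. Then $L/H$ is finite-dimensional and $z$ acts nilpotently on it. We use induction on its dimension, the case $L=H$ being clear.

If $L\ne H$, then $z$ kills a nonzero class in $L/H$, so $z^{-1}v\in L$ for some nonzero $v\in V$. With $e=\pi_{kv}$ we get

$$q_e^{-1}H=H+kz^{-1}v\subseteq L.$$

Thus $q_eL\supseteq H$, and $q_eL/H\cong L/q_e^{-1}H$ has smaller dimension than $L/H$. By induction $q_eL=h^{-1}H$ for some $h\in G$, and so $L=(hq_e)^{-1}H$. ∎

For $g\in M$, the module $g^{-1}H/H$ is the kernel of $g$ on $V[z,z^{-1}]/H$. Restricting the Proposition to $M$ therefore gives Dietzel's isomorphism $\Omega\colon g\mapsto\ker g$ from $\mathrm{PPU}(b)^-$, ordered by right divisibility, onto the lattice of finitely generated submodules of $V[z,z^{-1}]/H$.
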